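% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\nologo
\NoBlackBoxes

\topmatter
\title Thin levels, compressing disks and cut disks \endtitle
\keywords Thin position, knots and links, essential planar surfaces, cut disks \endkeywords
\subjclass Primary 57K10 \endsubjclass
\abstract Wu proved that a thinnest thin level of a link in thin position is essential. We show that any thin level is incompressible on a given side unless the graph of the widths on that side touches its lower convex hull at an interior point. No better criterion in terms of these widths is possible, and we find the optimal criterion for prime links as well. We then show that Wu's theorem does not extend to cut disks: there are prime links for which every thinnest level of every thin position has a cut disk.
\endabstract
\endtopmatter

\document

Thompson [Th] showed that Gabai's thin position [G] detects essential planar surfaces, and Wu [W] located one of them by proving that every thinnest thin level is essential. Other thin levels can be compressible, as Blair and Zupan [BZ] showed. The strongest criteria so far are Tomova's [To1]: a thin level is incompressible on a side containing no narrower thin level, and for a knot or prime link it is incompressible if its width exceeds the minimum by two. In [To2] she also proved that a thinnest level of a prime link has no {\it vertical\/} cut disk. For prime knots, Blair and Tomova [BT] extended this to cut disks missing the adjacent thin level. Two questions remain. Which thin levels are forced by the widths to be incompressible? And is a thinnest level of a prime link always free of cut disks? We answer the first question exactly, one side at a time, and the second in the negative.

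Let $P$ be a thin level with $n=n^+(P)$ critical points above it. Its {\it upper profile\/} is the sequence $w_0,\dots,w_n$, where $w_0=w(P)$ and $w_j$ is the width just above the $j$-th of these points, so that $w_n=0$. An index $j$ is {\it thin\/} if $j=0$ or $w_{j-1}>w_j<w_{j+1}$. An index $p$ with $0<p<n$ is a {\it support\/} if, for some real $s$, the minimum of $w_j+sj$ over $0\le j\le n$ is attained at $p$. Equivalently, $(p,w_p)$ lies on the lower boundary of the convex hull of the points $(j,w_j)$. A support $p$ is {\it deep\/} if $w_j\ge w_p+4$ for every thin $j<p$.

\proclaim{Theorem 1} Let $L$ be a link in thin position and $P$ a thin level which is compressible above. Then the upper profile of $P$ has a thin support, which can be taken to be deep if $L$ is prime. In particular, some thin level $Q$ above $P$ satisfies
$$\frac{w(Q)}{n^+(Q)}\le \frac{w(P)}{n^+(P)}.$$
\endproclaim

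The inequality forces $w(Q)<w(P)$, and a deep support has $w_p\le w(P)-4$. Thus Theorem 1 contains Wu's theorem, Tomova's first criterion, and her second for prime links. Both of its conditions are exact.

\proclaim{Theorem 2} Let $w_0,\dots,w_n$ be integers with $|w_j-w_{j-1}|=2$, $w_1>w_0$, $w_n=0$, and $w_j>0$ for $j<n$. If the sequence has a support, then it is the upper profile of a thin level, compressible above, of a nonsplit link in thin position. If it has a deep support and $w_j\ge4$ for all thin $j$, the link can be taken to be prime.
\endproclaim

Our last theorem shows that the word ``vertical'' cannot be removed from the theorem of [To2].

\proclaim{Theorem 3} There are infinitely many prime links $L$ such that every thin position of $L$ has a thin level, and every thinnest level of every thin position of $L$ has a cut disk.
\endproclaim

The examples in Theorems 2 and 3 have many components, and their widths are controlled by linking numbers. We do not settle the corresponding questions for knots.

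Here are our conventions. Identify the complement of two points in $S^3$ with $S^2\times\Bbb R$, the second coordinate being the height. In any {\it position\/} of $L$ the height is a Morse function on $L$ with distinct critical values. A regular level sphere $P$ has {\it width\/} $w(P)=|P\cap L|$. Adding the widths of one level from each gap between consecutive critical values gives $w(L)$, and a position minimizing $w(L)$ in the isotopy class is {\it thin}. A level is {\it thin\/} if the nearest critical point below it is a maximum and the nearest above it is a minimum. A {\it thinnest level\/} is a thin level of least width.

Let $\Delta$ be a disk with $\Delta\cap P=\partial\Delta$ and with at least two points of $P\cap L$ on each side of $\partial\Delta$. It is a {\it compressing disk\/} if it misses $L$, and a {\it cut disk\/} if it meets $L$ transversely once. A thin level is {\it essential\/} if it is incompressible and not boundary parallel in the link exterior. A link is {\it prime\/} if it is nonsplit and every sphere meeting it transversely twice bounds a ball meeting it in an unknotted arc.

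Let $P_c$ be the level through a critical point $c$. Then $|P_c\cap L|$ is the mean of the two adjacent widths, so
$$w(L)=\sum_c|P_c\cap L|. \tag1$$

The exchange used in the next proof is computed in [To2], where it serves to compare the numbers of maxima and minima in a block. We retain the ratios it gives, as in Smith's rule for scheduling [Sm].

\demo{Proof of Theorem 1} Let $\Delta$ be a compressing disk above $P$, dividing the part of $L$ above $P$ into $\alpha$ and $\beta$, where $\beta$ contains the highest point. By [W, Lemma 2], in the form given in [To1, \S3], after an isotopy which in the end leaves the height function on $L$ unchanged, the vertical annulus over $\partial\Delta$ separates $\alpha$ from $\beta$. The two parts can then be moved vertically, independently of each other.

Divide the critical points above $P$, in order of height, into maximal runs $R_1,\dots,R_k$ belonging alternately to the two parts. Then $k\ge2$ and $R_k\subset\beta$. For a nonempty set $X$ of consecutive critical points, let $\delta(X)$ be the amount by which the width drops across $X$, and call $\delta(X)/|X|$ its {\it rate}.

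Let $X$ be a terminal segment of $R_i$ and $Y$ an initial segment of $R_{i+1}$. By (1), moving $Y$ below $X$ changes $w(L)$ by $|Y|\delta(X)-|X|\delta(Y)$. So the rate of $X$ is at least that of $Y$. If $s_i$ is the least rate of a terminal segment of $R_i$, it follows that every initial segment of $R_{i+1}$ has rate at most $s_i$. In particular $s_{i+1}\le s_i$. Put $s=s_{k-1}$. Since $\delta(R_k)\ge0$ and $R_1$ begins with a minimum, we have $0\le s<2$.

Let $Q$ be the level between $R_{k-1}$ and $R_k$, and $p$ its index. For $j<p$, the critical points between the $j$-th level and $Q$ form terminal segments of runs, each of rate at least $s$. Hence $w_j-w_p\ge s(p-j)$. For $j>p$ they form an initial segment of $R_k$, so $w_p-w_j\le s(j-p)$. Thus $p$ is a support. The critical point just below $Q$ is the top of $\alpha$, and the one just above is a minimum because $s<2$, so $Q$ is thin. A support lies on or below the chord from $(0,w_0)$ to $(n,0)$, which gives the displayed inequality.

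Now let $L$ be prime, and let $R$ be a thin level of index $j<p$. Since $s\ge0$, we have $|R\cap\beta|\ge|Q\cap\beta|=w_p$. So it suffices to prove $|R\cap\alpha|\ge4$. This number is even, and positive because $L$ is nonsplit. Suppose it is $2$. Then the part $\alpha'$ of $\alpha$ above $R$ is cut off by a sphere meeting $L$ twice, and on one side of this sphere $L$ is an unknotted arc.

If that side does not contain $\alpha'$, then $L$ is isotopic to $\alpha'$ closed up with a single minimum, and by (1) this position has smaller width. So $\alpha'$ is an unknotted arc. If it had more than one critical point, replacing it by an arc with a single maximum, at the height of its lowest critical point, would again reduce (1). Thus its only critical point is a maximum. The first critical point above $R$ is a minimum, hence in $\beta$, so that maximum is the whole of $R_{k-1}$. This gives $s=2$, a contradiction. \qed\enddemo

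Write $n^-(P)$ for the number of critical points below $P$.

\proclaim{Corollary 4} Let $P$ be a thin level of a link in thin position. Suppose that $w(P)/n^+(P)<w(Q)/n^+(Q)$ for all thin levels $Q$ above $P$, and $w(P)/n^-(P)<w(Q)/n^-(Q)$ for all thin levels $Q$ below $P$. Then $P$ is essential.
\endproclaim

\demo{Proof} Theorem 1, applied on each side, shows that $P$ is incompressible. If $P$ were boundary parallel, the link on one side would be an unknotted arc with at least three critical points, and straightening it would reduce the width. \qed\enddemo

For example, if the thick and thin widths of a thin position are successively $T_0,t_1,T_1,t_2,T_2$ with $t_1>t_2$, then the wider thin level is essential whenever $(t_1-t_2)(T_2-t_2)<t_2(T_1-t_1)$, however large $t_1-t_2$ may be.

For Theorems 2 and 3 we need lower bounds for width. The {\it range\/} of a sublink is its set of heights, and two sublinks {\it overlap\/} if their ranges meet. Two components are {\it linked\/} if their linking number is nonzero; they then overlap in every position. A family of components is {\it connected\/} if any two members are joined by a chain of members, each linked with the next. A connected family has an interval as its range, and lies on one side of any sphere which it misses. For distinct components $J,J'$ put
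$$u(J,J')=\sum_{c\in J}|P_c\cap J'|+\sum_{c\in J'}|P_c\cap J|,$$
the sums being over critical points.

\proclaim{Lemma 5} In any position, $w(L)=\sum_Jw(J)+\sum_{\{J,J'\}}u(J,J')$. The term $w(J)$ is at least $2$, with equality exactly when $J$ has two critical points. If $J,J'$ do not overlap then $u(J,J')=0$. If they do then $u(J,J')\ge4$, with equality when each has two critical points.
\endproclaim

\demo{Proof} The first three statements follow from (1). If $J$ and $J'$ overlap, the higher of their bottoms and the lower of their tops each lie inside the range of the other component, so each contributes at least $2$. When both components have two critical points, these contributions equal $2$ and there are no others. \qed\enddemo

\demo{Proof of Theorem 2} Let $p$ be a support, deep in the prime case, and let $s$ be as in the definition. Comparing $p$ with $n$ and with $0$ gives $0<s<2$, so $p$ is thin. Put $a_j=w_j-w_p$ for $0\le j\le p$, and $b_k=w_{p+k}$ for $0\le k\le n-p$. Then
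$$a_j+sj\ge sp,\qquad b_k+sk\ge b_0. \tag2$$
In particular $a_j>0$ for $j<p$.

Above a level $P$, on opposite sides of a vertical annulus, build tangles $\alpha$ and $\beta$ with successive widths $a_j$ and $b_k$, placing all critical points of $\alpha$ below those of $\beta$. At each maximum join two strands belonging to the same component, so that each component is either an arc with one maximum or a circle with two critical points. Close each arc below $P$ with one minimum. Call the resulting circles {\it old\/} and the other circles {\it new}, and regard $\alpha,\beta$ as families of circles.

Add two families $Z_1,Z_2$, each of $W$ circles with two critical points. From the bottom up, the critical points below $P$ are to be the minima of $Z_2$, the minima of $Z_1$, the maxima of $Z_2$, the minima of the old circles, and the maxima of $Z_1$.

Call a pair {\it mixed\/} if it consists of a member of $\alpha$ and a member of $\beta$, not both old. Mixed pairs are unlinked. By inserting pure braids which miss the annulus above $P$, make every other overlapping pair linked. Let $E$ be the number of overlapping mixed pairs, and take $W>E+1$. Call this position of the link the {\it model}. In it $P$ is thin, is compressible above, and has the required profile.

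Each new circle links an earlier circle of its family, so the link is nonsplit. Under the stronger hypothesis, each of $\alpha,\beta$ has width at least $4$ just below the minimum of any of its new circles, so each new circle links at least two earlier ones. The components then remain a connected family when any one is deleted. As they are all unknotted, the link is prime.

Suppose some position has smaller width than the model. By Lemma 5 it has fewer than $E$ overlapping unlinked pairs. Each such pair contains at most one member of $Z_i$, so some $z_i\in Z_i$ overlaps only components which it links. The connected family $\alpha\cup\beta$ lies on one side of the range of $z_2$, say above. Since $z_1$ overlaps $z_2$ and no new circle, the new circles lie above $z_1$. The old circles overlap $z_1$. Hence the bottom of every old circle is below the bottom of every new one.

Call the tops of all circles of $\alpha\cup\beta$, and the bottoms of the new ones, {\it events}. The family $\alpha$ has $p$ events. At height $t$, call a circle {\it finished\/} if its top is below $t$, {\it waiting\/} if it is new and its bottom is above $t$, and {\it active\/} otherwise. For $\gamma=\alpha$ or $\beta$, and $t$ not the height of an event of $\gamma$, put
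$$\Phi_\gamma(t)=2\,\#\{\text{active circles of }\gamma\}+s\,\#\{\text{events of }\gamma\text{ below }t\}.$$
Since $0<s<2$, a circle contributes least when waiting, more when finished, and most when active. In the model, (2) says that $\Phi_\alpha\ge sp$ and $\Phi_\beta\ge b_0$.

These bounds hold in the other position too. Among the circles of $\gamma$ waiting at $t$, let $J$ be the one whose minimum is lowest in the model. Compare $t$ with the model level just below that minimum, or with a level above the whole model if nothing is waiting. A circle which is not waiting at the model level is not waiting at $t$, by the choice of $J$. A circle which is active at the model level links $J$, so it is not finished at $t$. Thus every circle contributes at least as much at $t$ as at the model level.

Let $X$ be the sum, over all events, of twice the number of active circles of the other family. The bounds give
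$$X\ge\sum_{\alpha\text{-events}}\bigl(b_0-s\,\#\{\beta\text{-events below}\}\bigr)+\sum_{\beta\text{-events}}s\,\#\{\alpha\text{-events above}\}=pb_0.$$
In the model $X=pb_0$. In either position, a pair of old circles from different families contributes $2$ to $X$, an overlapping mixed pair contributes $4$, and any other mixed pair contributes $0$. So the other position has at least $E$ overlapping mixed pairs, a contradiction. \qed\enddemo

We now prepare for Theorem 3. Scharlemann and Thompson [ST] observed that a knot made of four boxes, arranged in a cycle, can absorb a trefoil without acquiring critical points; this underlies the failure of additivity of width in [BT]. We use their arrangement to absorb a two-string tangle. Where [BT] and [BZ] use braids of high distance to make the boxes rigid, we use the following device.

Let $\Sigma$ be a sphere meeting a link $\Lambda$ transversely in $k\ge2$ points. A {\it cage\/} on $\Sigma$ is a link disjoint from $\Lambda$, consisting of an {\it axis\/} and $k-1$ {\it latitudes}. The axis meets $\Sigma$ transversely in exactly two points, the {\it poles}. The latitudes are circles on $\Sigma$, each separating the poles, which cut $\Sigma$ into $k$ regions containing one point of $\Lambda$ each. Every latitude links the axis, so a cage is a connected family. A component of $\Lambda$ which meets $\Sigma$ twice links some latitude.

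\proclaim{Lemma 6} Let $S$ be a sphere in general position which misses the cage. Then each curve of $S\cap\Sigma$ bounds a disk in $\Sigma$ which misses the cage and meets $\Lambda$ at most once.
\endproclaim

\demo{Proof} The curve bounds a disk in $S$, so it does not link the axis. It therefore bounds a disk in $\Sigma$ containing neither pole. That disk contains no latitude, so it lies in a single region. \qed\enddemo

Fix a large integer $m$ and put $N=m^4$. We construct a link $L_0$ in five steps.

(a) Let $\tau$ be the trefoil, as the closure of the $2$-braid $\sigma_1^3$, and let $e$ be its braid axis. The link $\tau\cup e$ has a bridge position with two maxima on $\tau$ and one on $e$. Sliding minima past minima and maxima past maxima, arrange the critical points in the following increasing order: a minimum $D$ of $\tau$, the minimum of $e$, a minimum $B$ of $\tau$, the maximum of $e$, and the maxima $C$ and $A$ of $\tau$. The monotone arcs of $\tau$ are
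$$a\ \text{ from $D$ to $C$},\qquad y\ \text{ from $C$ to $B$},\qquad x\ \text{ from $B$ to $A$},\qquad v\ \text{ from $A$ to $D$}.$$

(b) Add circles $H,O,K$ bounding narrow monotone bands which run alongside $a,y,x$ respectively. Prolong the band of $H$ vertically up from $C$ and down from $D$, beyond the range of $\tau\cup e$. Put $\Lambda=\tau\cup H\cup O\cup K$.

(c) Let $\Sigma_A$ be a small sphere enclosing $A$ and the maximum of $K$. Let $\Sigma_B$ be a small sphere enclosing $B$ and the minima of $O$ and $K$. Let $\Sigma_C$ be a slender sphere enclosing $C$, the maximum of $O$, and the upper prolongation of $H$. Each is chosen with a horizontal disk, its {\it face}, containing all its intersections with $\Lambda$. Take $m^3$ close concentric copies of $\Sigma_A$, and $m^2$ of each of $\Sigma_B,\Sigma_C$, with faces at distinct heights.

Form the union of the balls bounded by these spheres, the arcs $x,y$ with their bands, and the part of $a$ and its band above a height $t$. A thin regular neighborhood of this tree-like set, with each arc and its band in a common tube, is a ball. Its boundary has a horizontal face meeting $a$ once and $H$ twice, and meets $\Lambda\cup e$ in just one further point, on $v$. Let $\Sigma^-$ be such a sphere with $t$ just above the minimum of $e$. Let $\Sigma^+$ be one inside it, with $t$ just below the copies of $\Sigma_C$. Between $\Sigma^-$ and $\Sigma^+$ is a product $S^2\times I$ meeting $\Lambda$ in four product strands.

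(d) Put a cage on each of the spheres in (c), with its latitudes and poles in the face and its axis in a thin slab about the face. Choose it so that the two regions containing the poles contain the two points of $\tau$; then every latitude links $\tau$. Perturb so that each of these circles has two critical points. We speak of $A$-, $B$- and $C$-cages.

Let $G^\pm$ be the axis on $\Sigma^\pm$. Pull the minimum of $G^-$ down to the bottom of $H$, clasping $e$ on the way. Pull the maximum of $G^+$ up to the top of $H$, staying inside $\Sigma^+$ and clasping $O$ on the way. No critical points are added. The circle $G^+$ crosses the copies of $\Sigma_C$, but it will be discarded whenever those spheres are used.

(e) At the top, inside all copies of $\Sigma_C$, add a circle $Z_1^+$ clasping the tops of $H$ and $G^+$, and a circle $Z_2^+$ clasping the top of $Z_1^+$. At the bottom add $Z_1^-,Z_2^-$ in the same way, using $H$ and $G^-$. These four circles overlap only components which they link. Finally add $N$ {\it spacers}. These are nearly level circles outside $\Sigma^-$, each encircling $v$ and one strand of $e$. They lie in disjoint slabs above the cage on $\Sigma^-$ and below all copies of $\Sigma_B$.

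This completes $L_0$. Every component other than $\tau$ has two critical points. Let $\Cal L^-$ consist of $Z_1^-,Z_2^-$ and the cage on $\Sigma^-$. Let $\Cal L^+$ consist of $Z_1^+,Z_2^+,O,K$ and all the other cages. Both families are connected: $O$ links $G^+$ and a latitude of every $B$- and $C$-cage, while $K$ links a latitude of every $A$- and $B$-cage. The remaining components are $H,\tau,e$ and the spacers. Each of $H,\tau$ links members of both families, $e$ links $\tau$ and $G^-$, and each spacer links $\tau$ and $e$.

To obtain $L$, replace each component other than $\tau,e$ by a {\it cable\/} of parallel copies, lying on a narrow annulus twisted so that any two copies link once. Use $N$ copies of $H$, $m$ copies of $O$, $W$ copies of each $Z_i^\pm$, and three copies of every other component. The integer $W>N+2$ will be chosen after $m$. We call this position of $L$ the {\it model}. In any position of $L$, choosing one copy from each cable gives a position of $L_0$, and we carry the spheres of (c) along by an isotopy.

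\proclaim{Lemma 7} No ball disjoint from $e$ meets $\tau$ in a single knotted arc. The link $L_0$ is nonsplit, and a sphere meeting it in just two points, both on $\tau$ or both on $H$, bounds a ball meeting it in an unknotted arc. The link $L$ is prime.
\endproclaim

\demo{Proof} A ball as in the first statement would lift to the double cover of $S^3$ branched over $e$. There the preimage of $\tau$ is the closure of $\sigma_1^6$, whose components are unknotted, so there is no such ball.

The components of $L_0$ form a connected family, even after deleting $\tau$ or deleting $H$. Those of $L$ do so even after deleting any one component. So both links are nonsplit, and each twice-punctured sphere in question has all the other components on one side. The arc on the other side is unknotted, by the first statement if it lies in $\tau$, and otherwise because it lies in an unknot. \qed\enddemo

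Call a position of $L_0$ {\it spread\/} if it has the following two properties. First, $\tau$ has four critical points and each of $e,H,O,K$ has two. Second, there are an $A$-cage, two $B$-cages and two $C$-cages, no two of which overlap, such that the $A$-cage does not overlap $O$.

\proclaim{Lemma 8} In a spread position of $L_0$, no level $S$ meeting $\tau$ exactly twice has $\Cal L^-\cup e$ below it and $\Cal L^+$ above it.
\endproclaim

\demo{Proof} Suppose $S$ is such a level. By Lemma 7 the arc of $\tau$ above $S$ is unknotted. The arc below is therefore knotted, and has three of the four critical points. Hence every regular level above $S$ meets each component of $\Lambda$ at most twice.

Let $\Cal A,\Cal B,\Cal B',\Cal C,\Cal C'$ be the five cages, a prime marking the one on the inner sphere of a pair. Let $\Cal D$ be the cage on $\Sigma^-$. Discard everything but $\Lambda$ and these six cages. Their spheres cut $S^3$ into four balls, a $B$-collar, a $C$-collar, and a central region bounded by the spheres of $\Cal A,\Cal B,\Cal C,\Cal D$.

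They also cut $\tau$ into twelve {\it segments\/}: one in each ball, two in each collar, and four in the central region, which we again call $a,y,x,v$. Say that a component {\it accompanies\/} a segment if it has an arc joining the same two spheres. Then $H,O,K$ accompany $a,y,x$ respectively. Both $O$ and $K$ accompany the segments in the $B$-collar, and both $H$ and $O$ accompany those in the $C$-collar.

Choose a regular level $S_B$ between the ranges of $\Cal B$ and $\Cal B'$, immediately next to that of $\Cal B$. Choose $S_C\ne S_B$ between $\Cal C$ and $\Cal C'$, immediately next to $\Cal C$. Both lie above $S$ and miss all six cages. Surger $S_B\cup S_C$ along the disks given by Lemma 6, innermost first, until it misses the six spheres. Keep all the pieces. We obtain disjoint families $F_B,F_C$ of spheres, with two properties.

(i) {\it If two cages lie on opposite sides of $S_B$, some member of $F_B$ separates their spheres; likewise for $S_C$.} This holds because the surgeries miss the cages, and so preserve the mod $2$ intersection number with a path joining them.

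(ii) {\it Each member meets each component of $\Lambda$ in $0$ or $2$ points, and at most one component of $\Lambda$ meets two given members of the same family.} To see this, consider a surgery splitting a sphere in two, and a component $J$. If the disk misses $J$, then by parity any old intersections with $J$ go to the same new sphere. If the disk meets $J$, each new sphere receives one old point and one new point of $J$. So the new spheres meet only components which the old one met, and have at most one in common. Now use induction.

Call a member {\it crossing\/} if it meets two different segments. It then separates the ends of each of these segments, so it meets the components accompanying them. Conversely, a member which separates the ends of a segment is crossing.

By (i), $F_B$ has a crossing member in the $B$-collar, and this meets $\tau,O,K$. By (ii), any other crossing member misses $O$ and $K$, so it meets $a$ and $v$. It then meets $\tau$ and $H$, so there is at most one such member. No member separates the ends of $x$ or of $y$, so $\Cal A,\Cal B,\Cal C$ lie on the same side of $S_B$. In the same way, $F_C$ has a crossing member in the $C$-collar and at most one other, which meets $x$ and $v$; and $\Cal B,\Cal C,\Cal D$ lie on the same side of $S_C$.

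This determines the order of the cages. Since $\Cal D$ is below $S_C$, so are $\Cal B$ and $\Cal C$, and by the choice of $S_C$ the cage $\Cal B$ is lower than $\Cal C$. By the choice of $S_B$, the cages $\Cal A,\Cal B,\Cal C$ must then be above $S_B$, with $\Cal B$ the lowest. Now $O$ overlaps both $\Cal B$ and $\Cal C'$, and $\Cal A$ overlaps none of these three. So $\Cal A$ is higher than $\Cal C'$, and hence is above $S_C$.

Thus $S_B$ separates $\Cal D$ from $\Cal C$, and $S_C$ separates $\Cal B$ from $\Cal A$. By (i), each family has exactly two crossing members.

Identify $\tau$ with the boundary of a round disk $\Omega$ in the plane. For each member of $F_B\cup F_C$ meeting $\tau$, draw the chord joining its two points. The chords are disjoint, because the spheres are disjoint and each separates $S^3$.

Each surgery on a disk meeting $\tau$ created two nearby points of $\tau$, with no earlier point between them. Join these by a small arc outside $\Omega$. Drawing later arcs closer to $\Omega$ makes all these arcs disjoint. Let $\lambda_B$ and $\lambda_C$ be the unions of the chords and arcs coming from $S_B$ and from $S_C$. They are disjoint. Each is connected, since it starts as one chord, and each surgery through $\tau$ replaces a chord by two chords joined by an arc.

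The four chords of crossing members cut off disjoint pieces of $\Omega$, containing $D,C,B,A$ in this cyclic order. The chords at $D$ and $B$ lie in $\lambda_B$, and those at $C$ and $A$ lie in $\lambda_C$. Any other chord has both ends on one segment, so it does not separate these four chords from one another. Hence one complementary region of the chords is adjacent to all four.

In that region join the chords at $D$ and $B$, and the chords at $C$ and $A$, by two arcs crossing once. Close these arcs up in $\lambda_B$ and $\lambda_C$ respectively. We get two closed curves in the plane which meet in a single transverse point, and this is impossible. \qed\enddemo

\proclaim{Lemma 9} If $m$ is large, and $W$ is large compared with $m$, then every thin position of $L$ has the following properties, after reversing the height if necessary.
\roster
\item Some copy of $Z_2^+$ lies above all components outside the cables of $Z_1^+,Z_2^+$. Some copy of $Z_2^-$ lies below all components outside the cables of $Z_1^-,Z_2^-$.
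\item Some choice of one copy from each cable gives a spread position of $L_0$.
\item There is a thin level of width at most $2N+4$.
\endroster
\endproclaim

\demo{Proof} Subtract from the width of the model twice the number of components and four times the number of linked pairs. By Lemma 5 the result does not depend on $W$. Take $W$ larger than it. A thin position then has fewer than $W$ overlapping unlinked pairs, so each $Z_i^\pm$ has a copy $z_i^\pm$ which overlaps only components that it links.

Call a component {\it inner\/} unless it is a copy of $H$, $G^\pm$ or $Z_i^\pm$. The inner components form a connected family, and still do with the copies of $G^-,Z_1^-,Z_2^-$ added. This larger family does not overlap $z_1^+$, so we may assume that it lies below $z_1^+$. The corresponding family with signs reversed contains $z_1^+$ and does not overlap $z_1^-$, so it lies above $z_1^-$.

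The components outside the cables of $Z_1^+,Z_2^+$ also form a connected family, which does not overlap $z_2^+$. It lies below $z_2^+$, since $z_2^+$ overlaps $z_1^+$ and $z_1^+$ is above $\tau$. The same argument applies at the bottom, proving (1).

Every copy of $H$ overlaps both $z_1^-$ and $z_1^+$. Its range therefore contains the range of every inner component, and so meets the range of every copy of $G^\pm$. Put $\ell(J,J')=8$ for the pairs consisting of $\tau$ and a copy of $H$. For other pairs put $\ell=4$ if they are linked, or if one member is a copy of $H$ and the other is inner or a copy of $G^\pm$. Put $\ell=0$ in all remaining cases. As $\tau$ has at least four critical points, every term of
$$\epsilon=\sum_J\bigl(w(J)-2\bigr)+\sum_{\{J,J'\}}\bigl(u(J,J')-\ell(J,J')\bigr)$$
is nonnegative in the thin position. By Lemma 5, $\epsilon$ differs from $w(L)$ by a constant, so it is at most its value in the model.

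In the model, all terms involving a copy of $H$, of some $Z_i^\pm$, or of a spacer vanish. The other components are $\tau$, $e$, the nine copies of $K$ and $G^\pm$, the $m$ copies of $O$, and at most a constant times $m^3$ short circles from the cages. Short circles from different cages do not overlap, and a copy of $O$ overlaps at most a constant times $m^2$ of them. Each term is bounded by an absolute constant. Therefore
$$\epsilon\le cm^3$$
with $c\ge1$ independent of $m$ and $W$. Take $m>33c$.

For an inner component $J$ and a copy $H'$ of $H$, the number $u(J,H')$ is at least twice the number of critical points of $J$. If $J$ had more critical points than in the model, we would get $\epsilon\ge4N>cm^3$. So $\tau$ has four, and the other inner components have two. Since $N>cm^3$, some copy of $H$ has two critical points as well; choose it.

Choose any one copy of each cage component. Then select uniformly at random an $A$-cage, two distinct $B$-cages, two distinct $C$-cages, and a copy of $O$. Eleven pairs among these must not overlap, and each is uniformly distributed over at least $m^4/3$ possibilities. None of these possibilities overlaps in the model, so the pairs of components involved have $\ell=0$, and at most $cm^3$ of them overlap in the thin position. The probability of failure is thus at most $33c/m<1$. This proves (2).

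Since $N>2cm^3$, there is a spacer such that $u=\ell$ for every pair involving one of its copies. Let $J$ be its copy with the highest top. Outside its own cable, $J$ overlaps only $\tau$, $e$ and the copies of $H$, and $u=4$ for each of these pairs. By the proof of Lemma 5, each of them meets the level through the top of $J$ at most twice. The level just above has width at most $2N+4$, with a maximum somewhere below it and a minimum somewhere above it. A narrowest level with the latter two properties is thin, which proves (3). \qed\enddemo

\demo{Proof of Theorem 3} Take $m,W$ as in Lemma 9; letting them grow gives infinitely many links, all prime by Lemma 7. Put $L$ in thin position. By Lemma 9 there is a thin level, and any thinnest level $S$ has $w(S)\le2N+4$. By Wu's theorem $S$ is essential.

It follows that $S$ has no {\it bridge disk}, meaning a disk bounded by an arc of $L$ and an arc in $S$, with interior missing $L\cup S$. Indeed, the frontier of a neighborhood of such a disk would compress $S$, or, if $w(S)=2$, show that $S$ is boundary parallel.

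Consider the annulus between two consecutive copies in a cable. Trivial circles of intersection with $S$ can be removed, since $S$ is incompressible and $L$ is nonsplit. There is no arc of intersection with both ends on one copy, since an outermost one would give a bridge disk. There is no essential circle either. Such a circle would link the copies, so $S$ would meet them, and the resulting arcs could not span the annulus.

Hence $S$ meets the annulus of each cable only in spanning arcs. In particular it meets all copies in a cable equally often. Let $L_0$ be the sublink given by Lemma 9(2). By an isotopy preserving $S$, each cable can be shrunk arbitrarily close to its chosen copy. So $S$ is incompressible for $L_0$, it has no bridge disk along $\tau$ or $e$ for $L_0$, and it suffices to find a cut disk for $L_0$ which meets $\tau$.

Since $W>N+2$, the level $S$ misses the cables of the $Z_i^\pm$. By Lemma 9(1), those of $Z_1^+,Z_2^+$ are above it and those of $Z_1^-,Z_2^-$ are below it. So $S$ meets every copy of $H$, necessarily exactly twice. At most four points of $S\cap L$ remain, so $S$ misses all the other cables. Thus $\Cal L^-$ is below $S$, $\Cal L^+$ is above it, and $S$ meets $\tau$. If $S$ misses $e$, then $e$ and the spacers are below $S$, because $e$ links $G^-$. Lemma 8 now leaves two cases:
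$$\bigl(|S\cap\tau|,\ |S\cap e|\bigr)=(2,2)\quad\text{or}\quad(4,0).$$

From now on we work with $L_0$. Isotope $S$ in $(S^3,L_0)$ to meet $\Sigma^-\cup\Sigma^+$ in as few curves as possible.

Suppose first that there are none. Since $S$ separates the cages on $\Sigma^-$ and $\Sigma^+$, it lies in the product between these spheres and separates its ends. It therefore misses $e$, meets one strand of $\tau$ three times, and meets the other three strands once each. Take a product rectangle joining that strand of $\tau$ to a strand of $H$, adjusted near its ends to miss the small boundary parallel arcs of $G^\pm$. Some arc in which $S$ meets the rectangle has both ends on $\tau$. After removing circles of intersection, an outermost such arc gives a bridge disk, a contradiction.

So $S$ meets $\Sigma^-\cup\Sigma^+$. Lemma 6 gives an innermost disk $\Delta\subset\Sigma^\pm$, with $\Delta\cap S=\partial\Delta$, which meets $L_0$ at most once, in $\tau$ or $H$. Suppose $\partial\Delta$ bounded a disk $\Delta'\subset S$ with at most one puncture. By Lemma 7, $\Delta\cup\Delta'$ would bound a ball containing at most an unknotted arc of $L_0$. The rest of $S$ meets both $\tau$ and $H$, so it lies outside this ball. Pushing $\Delta'$ across the ball would then reduce the number of curves.

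Thus $\partial\Delta$ has at least two punctures on each side in $S$. Since $S$ is incompressible, $\Delta$ is a cut disk. It remains to exclude the possibility that it meets $H$.

Suppose it does. Let $V$ be the ball bounded by $S$ which contains $\Delta$. Besides closed components, $V$ contains an arc $\eta$ of $H$ and two arcs of $\tau\cup e$. The disk $\Delta$ cuts $V$ into two balls, each containing one of the latter two arcs. We claim that one of these balls, $V_1$, contains no closed component, and that its arc $\xi$ of $\tau\cup e$ had just one critical point in the thin position.

In case $(2,2)$, let $V_1$ be the ball containing the arc of $e$. It misses $\tau$, and every closed component in $V$ is joined to $\tau$ by a chain of linked closed components in $V$. So none lies in $V_1$. In case $(4,0)$, each of the four arcs of $\tau$ has one critical point. The closed components in $V$ form a connected family, so they all lie in one of the two balls, and we let $V_1$ be the other. This proves the claim.

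The arc $\eta$ also had one critical point, so $(V,\xi\cup\eta)$ is a trivial tangle. Take a bridge disk for $\xi$ in this tangle. A circle in which it meets $\Delta$ does not link $H$, so it bounds an unpunctured disk in $\Delta$. An arc of intersection also cuts an unpunctured disk from $\Delta$. Surgery along innermost and outermost such disks produces a bridge disk for $\xi$ which misses $\Delta$ and $\eta$. It lies in $V_1$, so it is a bridge disk for $L_0$, a contradiction.

Therefore $\Delta$ meets $\tau$, and gives a cut disk for $S$ with respect to $L$. \qed\enddemo

\Refs
\widestnumber\key{To2}

\ref\key BT \by R. Blair and M. Tomova \paper Width is not additive \jour Geom. Topol. \vol 17 \yr 2013 \pages 93--156 \endref

\ref\key BZ \by R. Blair and A. Zupan \paper Knots with compressible thin levels \jour Algebr. Geom. Topol. \vol 15 \yr 2015 \finalinfo arXiv:1403.6211 \endref

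\ref\key G \by D. Gabai \paper Foliations and the topology of $3$-manifolds III \jour J. Differential Geom. \vol 26 \yr 1987 \pages 479--536 \endref

\ref\key ST \by M. Scharlemann and A. Thompson \paper On the additivity of knot width \jour Geom. Topol. Monogr. \vol 7 \yr 2004 \pages 135--144 \endref

\ref\key Sm \by W. E. Smith \paper Various optimizers for single-stage production \jour Naval Res. Logist. Quart. \vol 3 \yr 1956 \pages 59--66 \endref

\ref\key Th \by A. Thompson \paper Thin position and bridge number for knots in the $3$-sphere \jour Topology \vol 36 \yr 1997 \pages 505--507 \endref

\ref\key To1 \by M. Tomova \paper Compressing thin spheres in the complement of a link \jour Topology Appl. \vol 153 \yr 2006 \finalinfo arXiv:math/0404282 \endref

\ref\key To2 \by M. Tomova \paper Cut-disks for level spheres in link and tangle complements \jour Topology Appl. \vol 156 \yr 2009 \finalinfo arXiv:0801.1898 \endref

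\ref\key W \by Y.-Q. Wu \paper Thin position and essential planar surfaces \jour Proc. Amer. Math. Soc. \vol 132 \yr 2004 \finalinfo arXiv:math/0610866 \endref

\endRefs
\enddocument
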